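# Overconvergent structure sheaves on polyhedral domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which polyhedral domains in a rigid analytic torus carry only one structure of dagger space. They are those whose polyhedron meets every half-space in a connected or empty set. All others carry at least continuum many. The Hodge filtration on de Rham cohomology depends on the structure chosen, and so does the validity of the $C_{\rm st}$-conjecture.

## Introduction

To define the de Rham cohomology of a rigid space with boundary, one first chooses an overconvergent structure sheaf, that is, a dagger space [GK1] with the given rigid space as its completion. In the two basic cases the choice is harmless. Affinoid dagger spaces with isomorphic completions are isomorphic ([GK1], 1.15), and the same holds for partially proper ones ([GK1], 2.27). In general the de Rham cohomology groups do not depend on the choice ([GK2]), and neither does the motive ([Ve]).

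But $p$-adic Hodge theory, as formulated for dagger spaces in [CN1], also uses coherent cohomology and the Hodge filtration. So one needs to know whether the dagger space itself is determined by its completion, and, failing that, whether its Hodge filtration is. Both answers are negative already for the surface
$$\{1\le |x|\le R,\ |y|=1\}\ \cup\ \{|x|=1,\ 1\le |y|\le R\},\qquad R>1 .$$
We settle both questions for all polyhedral domains, the preimages $Y_P$ of compact rational polyhedra $P\subset\mathbb R^n$ under $(\log|z_1|,\dots,\log|z_n|)$. Uniqueness holds exactly when $P$ has Banchoff's two-piece property [Ba], a condition much weaker than convexity.

Section 1 states this result (Theorem 1.3) and treats convex domains. Section 2 proves uniqueness under the two-piece property. In its absence, Section 3 constructs dagger structures by twisting at a local maximum of a monomial which is not a global maximum, and separates them by a growth invariant. These sections work over any non-trivially valued non-archimedean field.

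In Section 4 we show that $H^*(Y_P,\mathcal O)$ is Hausdorff exactly when $P$ is tight in Kuiper's sense, and we compute the first Hodge filtration of the twisted structures. In Section 5 we deduce that the $C_{\rm st}$-conjecture of [CN1] in degree one holds for one dagger structure on the surface above and fails for another. We also show that a smooth compactification by a divisor in the special fibre does not suffice for that conjecture.

Non-Hausdorff cohomology of Hartogs figures is well known over $\mathbb C$; see [Ch]. The relation between the $C_{\rm st}$-conjecture and period maps is studied in [CNS], and we claim no priority for the failure of the conjecture as such. We do not obtain a uniqueness criterion for arbitrary quasi-compact rigid spaces.

## 1. Polyhedral domains

Let $k$ be complete for a non-trivial non-archimedean absolute value. Fix $\pi\in k$ with $0<|\pi|<1$, and put $\Gamma=\mathbb Q\cdot\log|k^*|$. The completion of a dagger space $X$, or of a dagger algebra $A$, is written $X'$, or $A'$.

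**1.1** A *cell* is a non-empty bounded subset of $\mathbb R^n$ defined by finitely many inequalities $\langle\nu,u\rangle\le\gamma$ with $\nu\in\mathbb Z^n$ and $\gamma\in\Gamma$. A *polyhedron* is a non-empty connected finite union of cells.

For a finite union of cells $S$, let $Y_S$ be its preimage in the rigid torus $\mathbb G_m^n$ under ${\rm trop}=(\log|z_j|)_j$. Put $h_S(\nu)=\max_{u\in S}\langle\nu,u\rangle$ and $|\nu|=\sum|\nu_j|$. For $\varepsilon\ge0$ consider the Banach algebra
$$A_S(\varepsilon)=\Big\{\sum_{\nu\in\mathbb Z^n}a_\nu z^\nu\ \Big|\ |a_\nu|e^{h_S(\nu)+\varepsilon|\nu|}\to0\Big\},\qquad \Big|\sum a_\nu z^\nu\Big|_\varepsilon=\max_\nu|a_\nu|e^{h_S(\nu)+\varepsilon|\nu|}.$$
Set $A_S^\dagger=\bigcup_{\varepsilon>0}A_S(\varepsilon)$. For $f\in A_S^\dagger$ we have $|f|_\varepsilon\to|f|_0$ as $\varepsilon\to0$.

If $\sigma$ is a cell, then $Y_\sigma$ is affinoid with algebra $A_\sigma(0)$, and $|\cdot|_0$ is the supremum norm ([EKL], §3). The overconvergent functions on it form the dagger algebra $A_\sigma^\dagger$. For a polyhedron $P$ we have $\mathcal O(Y_P)=A_P(0)$, because Laurent expansions on overlapping cells agree.

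**1.2** A *dagger structure* on a rigid space $Y$ is a dagger space $X$ with an identification $X'=Y$. We regard $\mathcal O_X$ as a subsheaf of $\mathcal O_Y$. Two structures are called isomorphic if they are isomorphic as dagger spaces; the isomorphism may induce any automorphism of $Y$.

An open subspace $W$ of the torus has a *standard* structure $W^\dagger$, induced by the dagger analytification of $\mathbb G_m^n$. We write $X_S=Y_S^\dagger$. For a smooth dagger space $X$, let $F^rH^r_{dR}(X)$ be the space of classes of closed global $r$-forms.

A polyhedron $P$ has the *two-piece property* if $P\cap H$ is connected or empty for every closed half-space $H$. Examples are cells, their edge graphs, and boundaries of cells of dimension at least two. The union of two non-collinear segments with a common endpoint does not have it.

**Theorem 1.3.** *For a polyhedron $P\subset\mathbb R^n$ the following are equivalent:*

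*(a) $P$ has the two-piece property.*

*(b) Every dagger structure on $Y_P$ is isomorphic to $X_P$.*

*(c) $H^1(Y_P,\mathcal O)$ is Hausdorff.*

*(d) $H^1(X_P,\mathcal O)\to H^1(Y_P,\mathcal O)$ is injective.*

*If these conditions fail, then $Y_P$ has at least $2^{\aleph_0}$ pairwise non-isomorphic dagger structures. If moreover ${\rm char}\,k=0$, then $\dim F^1H^1_{dR}(X)$ takes each of the values $1,\dots,n$ as $X$ runs through the dagger structures on $Y_P$.*

This is the conjunction of 2.2, 3.5, 4.2 and 4.4. We first prove three local statements. The first is a form of [GK1], 1.15, in which coordinates replace Artin approximation.

**Lemma 1.4.** *Let $\sigma$ be a cell, $W\subset Y_\sigma$ a rational subdomain, and $X$ an affinoid dagger structure on $W$. Every $t\in\mathcal O_X(W)^n$ sufficiently close to $z$ defines an isomorphism $X\to W^\dagger$. The automorphism $t^*$ of $\mathcal O(W)$ tends to the identity in operator norm as $t\to z$.*

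PROOF: Define $W$ by inequalities between Laurent polynomials. This gives generators $x_1,\dots,x_m$ of the dagger algebra $\mathcal O(W^\dagger)$ which are rational functions of $z$ with denominators invertible on $W$.

For $t$ close to $z$, the elements $x_i(t)$ are defined and close to the $x_i$. They lie in $\mathcal O_X(W)$, since completion detects units ([GK1], 1.7). Thus $t$ maps $W$ to $W$, and in the residue norm
$$\|t^*-1\|\le\max_i|x_i(t)-x_i|<1 .$$
Hence $t^*$ is an automorphism. It maps $\mathcal O(W^\dagger)$ to $\mathcal O_X(W)$ by weak completeness, and does so bijectively ([GK1], 1.9 and 1.12(a)). ∎

Given a dagger structure $X$, call an open subset $V$ *good* if $X|_V$ is affinoid. A rational subdomain of a good subset is good, since its defining functions may be replaced by overconvergent approximations.

**Lemma 1.5.** *Let $W$ be a quasi-compact open subset of some $Y_\sigma$, and $X$ a dagger structure on $W$. If $\mathcal O_X(W)$ is dense in $\mathcal O(W)$, then $X\cong W^\dagger$.*

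PROOF: By the Gerritzen–Grauert theorem, $W$ has a finite covering by good rational subdomains of $Y_\sigma$. Their pairwise intersections are of the same kind. Choose $t\in\mathcal O_X(W)^n$ so close to $z$ that 1.4 applies to all these sets. The resulting isomorphisms glue. ∎

The next statement is related to the theorems on enlarging affinoids in [Lü] and [Te]. We give a direct proof, modelled on Cartan's splitting lemma.

**Proposition 1.6.** *Every dagger structure $X$ on a rational subdomain $W$ of $Y_\sigma$ is affinoid.*

PROOF: Start with a finite covering by good subsets. By the reduction to Laurent coverings ([BGR], 8.2.2) and induction, we may assume that
$$W_1=\{|f|\le1\},\qquad W_2=\{|f|\ge1\}$$
are good for some $f\in\mathcal O(W)$. Then $W_0=W_1\cap W_2$ is good. We may take $f$ in $B=\mathcal O(W^\dagger)$. The standard algebras of the $W_i$ are
$$B_1=B\langle T\rangle^\dagger/(T-f),\qquad B_2=B\langle S\rangle^\dagger/(fS-1),\qquad B_0=B\langle T,S\rangle^\dagger/(T-f,\,TS-1).$$

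Fix a presentation of $B$ and a lift of $f$. For $\rho>1$ near $1$, let $B_{i,\rho}$ be given by the same generators and relations, using power series convergent on the polydisc of radius $\rho$. Give it the residue norm. Using $TS=1$ to separate the powers of $T$ and $S$, we can write every $c\in B_{0,\rho}$ as
$$c=b_1-b_2,\qquad b_i\in B_{i,\rho},\quad |b_i|_\rho\le2|c|_\rho .$$

By 1.4, choose isometric isomorphisms $\alpha_i:B_i\to\mathcal O_X(W_i)$ close to the identity. We can arrange that $\varphi_i=\alpha_0^{-1}\alpha_i:B_i\to B_0$ moves each variable by an element having a lift of Gauss norm $<1/4$.

For $\rho$ near $1$, these lifts have $\rho$-norm $<1/4$, and the substitution respects the finitely many relations at radius $\rho$. So $\varphi_i$ comes from a map $B_{i,\rho}\to B_{0,\rho}$ differing from restriction by an operator of norm $\le1/4$. Successive approximation now solves
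$$c=\varphi_1b_1-\varphi_2b_2,\qquad |b_i|_\rho\le2|c|_\rho .$$
An element of $B_0$ of norm $<\eta$ comes from an element of $B_{0,\rho}$ of norm $<\eta$, for $\rho$ near $1$. Hence each element of $\mathcal O_X(W_0)$ of norm $<\eta$ is a difference of elements of $\mathcal O_X(W_1)$ and $\mathcal O_X(W_2)$ of norm $<2\eta$.

Given $F\in\mathcal O(W)$, approximate it within $\eta$ by sections of $\mathcal O_X$ on $W_1$ and on $W_2$, and correct their difference in this way. We obtain a global section within $2\eta$ of $F$ on both pieces. Now apply 1.5. ∎

## 2. Uniqueness

In this section $P$ has the two-piece property. Fix a finite set $\mathcal S$ of cells with union $P$.

**2.1** Put
$$C^0(\varepsilon)=\bigoplus_\sigma A_\sigma(\varepsilon),\qquad C^1(\varepsilon)=\bigoplus_{(\sigma,\tau)}A_{\sigma\cap\tau}(\varepsilon),\qquad(\delta b)_{\sigma\tau}=b_\sigma-b_\tau ,$$
where $(\sigma,\tau)$ runs through the ordered pairs of intersecting cells. We use maximum norms. The diagonal embeds $A_P(\varepsilon)$ isometrically in $C^0(\varepsilon)$.

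For each $\nu\in\mathbb Z^n$ choose $\sigma(\nu)\in\mathcal S$ with $h_{\sigma(\nu)}(\nu)=h_P(\nu)$. For $\sigma\in\mathcal S$, the set $\{u\in P\mid\langle\nu,u\rangle\ge h_\sigma(\nu)\}$ is connected and meets both $\sigma$ and $\sigma(\nu)$. So we can choose a chain $\sigma=\sigma_0,\dots,\sigma_l=\sigma(\nu)$ in $\mathcal S$ whose consecutive members intersect, with
$$h_{\sigma_i\cap\sigma_{i+1}}(\nu)\ge h_\sigma(\nu)\quad\text{for all }i.\tag{1}$$
Writing a subscript $\nu$ for the coefficient of $z^\nu$, define
$$({\rm pr}\,b)_\nu=b_{\sigma(\nu),\nu},\qquad (sc)_{\sigma,\nu}=\sum_{i}c_{\sigma_i\sigma_{i+1},\nu}.$$
These give maps ${\rm pr}:C^0(\varepsilon)\to A_P(\varepsilon)$ and $s:C^1(\varepsilon)\to C^0(\varepsilon)$. By (1), both have norm $\le1$ for every $\varepsilon\ge0$. They do not depend on $\varepsilon$, and
$$s\delta=1-{\rm pr}.\tag{2}$$

**Theorem 2.2.** *Every dagger structure $X$ on $Y_P$ is isomorphic to $X_P$.*

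PROOF: We use the usual homological perturbation formula, at two radii simultaneously. Note first that a substitution $z_j\mapsto z_j(1+u_j)$ with $|u_j|_\varepsilon\le\eta<1$ moves each monomial $z^\nu$ by at most $\eta|z^\nu|_\varepsilon$.

By 1.6 and 1.4 there are isomorphisms
$$\alpha_\sigma:A_\sigma^\dagger\to\mathcal O_X(Y_\sigma),\qquad\alpha_{\sigma\tau}:A^\dagger_{\sigma\cap\tau}\to\mathcal O_X(Y_{\sigma\cap\tau})$$
given by such substitutions with $|u_j|_0\le1/2$. Their completions are isometries. Define
$$(Db)_{\sigma\tau}=\alpha_{\sigma\tau}^{-1}(\alpha_\sigma b_\sigma-\alpha_\tau b_\tau).$$
The map $\iota(f)=(\alpha_\sigma^{-1}f)_\sigma$ identifies $A_P(0)$ with the kernel of $D$ on $C^0(0)$. Moreover $f\in\mathcal O_X(Y_P)$ if and only if $\iota(f)\in C^0(\varepsilon)$ for some $\varepsilon>0$.

The maps $\alpha_{\sigma\tau}^{-1}\alpha_\sigma$ and $\alpha_{\sigma\tau}^{-1}\alpha_\tau$ are substitutions with $u_j\in A^\dagger_{\sigma\cap\tau}$ and $|u_j|_0\le1/2$. Fix $\varepsilon>0$ such that all these $u_j$ satisfy $|u_j|_\varepsilon<1$. Then $D-\delta$ has norm $<1$ both at $0$ and at $\varepsilon$. Consequently
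$$E=\big(1+s(D-\delta)\big)^{-1}$$
exists on $C^0(0)$ and preserves $C^0(\varepsilon)$.

If $b\in C^0(0)$ and $Db=0$, then (2) gives
$$0=sDb=b-{\rm pr}\,b+s(D-\delta)b ,$$
that is, $b=E\,{\rm pr}\,b$. Therefore $\iota=E\circ J$, where $J={\rm pr}\circ\iota$. We have $\|J-1\|\le1/2$, so $J$ is an automorphism of the Banach space $A_P(0)$.

If $Jf\in A_P(\varepsilon)$, then $\iota(f)=EJf\in C^0(\varepsilon)$. Thus $\mathcal O_X(Y_P)$ contains $J^{-1}(A_P(\varepsilon))$, which is dense in $A_P(0)$. Lemma 1.5 finishes the proof. ∎

## 3. Twisted structures

In this section $P$ does not have the two-piece property. In particular $n\ge2$. Again $\mathcal S$ is a finite set of cells with union $P$.

**3.1** Choose a real linear form $\lambda$ and $t_0\in\mathbb R$ such that $P\cap\{\lambda\ge t_0\}$ is a disjoint union of non-empty compact sets $K_1,K_2$. Let $U_1,U_2$ be disjoint open neighbourhoods of them. By compactness there is $t<t_0$ in $\Gamma$ such that every $\lambda'$ near $\lambda$ satisfies
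$$P\cap\{\lambda'\ge t\}\subset U_1\cup U_2,\qquad \lambda'>t\ \text{ on }K_1\cup K_2 .$$
Take $\lambda'$ rational and injective on the set of vertices of the cells in $\mathcal S$. After rescaling and a change of coordinates in $GL_n(\mathbb Z)$, we may assume $\lambda'(u)=u_1$.

Each non-empty set $\sigma\cap\{u_1\ge t\}$ is convex, so it lies in one of the $U_i$. On it, $u_1$ attains its maximum at a vertex of $\sigma$. Hence $u_1$ has different maxima on the two parts of $P\cap\{u_1\ge t\}$.

Let $P_1$ be the part with the smaller maximum $r$, attained at a vertex $v$. Let $P_2$ be the union of the other part with $P\cap\{u_1\le t\}$. Both are finite unions of cells, and
$$P=P_1\cup P_2,\qquad\emptyset\ne P_1\cap P_2\subset\{u_1=t\},\qquad t<r<\max_Pu_1 .$$
In particular, $r$ is an interior point of the interval $u_1(P)$. Write $R=e^r$, $w=z_1$, and $y_j=z_j$ for $j\ge2$.

**3.2** Let $g=(g_2,\dots,g_n)$ be power series in $w$ which converge on $|w|\le R$ and satisfy $|g_j-1|<1$ in the supremum norm there. Put
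$$\tilde y_j=y_j/g_j(w).$$
The map $(w,y)\mapsto(w,\tilde y)$ is an automorphism of $Y_{P_1}$ commuting with trop. Since $t<r$, it restricts to an automorphism of the dagger space $X_{P_1\cap P_2}$.

Gluing along it gives a dagger structure $X_g$ on $Y_P$. Its sections are the functions which are overconvergent in $(w,\tilde y)$ over $P_1$ and in $(w,y)$ over $P_2$. To distinguish these structures we need an invariant unaffected by the many automorphisms of $Y_P$.

**3.3** Let $A$ be a dagger algebra, written as the direct limit of the affinoid algebras $A_\rho$ attached to a presentation. Let $0<\theta\le1$. We say that $f\in A'$ has *class $\theta$* if there are $\rho>1$, $C>1$, $c>0$ and elements $f_N\in A_\rho$ such that
$$|f_N|_\rho\le C^N,\qquad|f-f_N|\le Ce^{-cN^\theta}\qquad(N\ge1).$$
By [GK1], 1.8, this condition is independent of the presentation. The elements of class $\theta$ form an $A$-module.

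Let $u\in\Gamma^n$, regarded as a cell, and take $A=A_u^\dagger$. Then $f=\sum a_\nu z^\nu$ has class $\theta$ if and only if
$$|a_\nu|e^{\langle\nu,u\rangle}=O\big(e^{-c|\nu|^\theta}\big)\quad\text{for some }c>0.\tag{3}$$
Indeed, we may use the cofinal system $A_u(\varepsilon)$ in the definition. Given (3), take for $f_N$ the truncations of $f$. Conversely, the definition bounds the left side of (3) by
$$\max\big(C^Ne^{-\varepsilon|\nu|},\ Ce^{-cN^\theta}\big),$$
and for large $|\nu|$ we take $N=\lfloor\varepsilon|\nu|/(2\log C)\rfloor$.

**3.4** The fibres of trop on $Y_P$ are the affinoids $Y_u$ with $u\in P\cap\Gamma^n$. The supremum norm on $Y_u$ is multiplicative, so each unit has constant absolute value there. Since the $z_j$ are units, two points of $Y_P$ lie in the same fibre exactly when every unit of $\mathcal O(Y_P)$ has the same absolute value at both. Thus every automorphism of $Y_P$ permutes the fibres.

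Let $X$ be a dagger structure on $Y_P$. Each $X|_{Y_u}$ is affinoid by 1.6. Define $\Theta(X)$ to be the set of $\theta\in(0,1]$ for which
$$\{f\in\mathcal O(Y_P)\mid f|_{Y_u}\text{ has class }\theta\text{ relative to }\mathcal O_X(Y_u)\text{ for all }u\}$$
is dense in $\mathcal O(Y_P)$. By the preceding paragraph, $\Theta(X)$ depends only on the isomorphism class of $X$.

**Theorem 3.5.** *For each $\theta\in(0,1)$ there is a dagger structure $X$ on $Y_P$ with $\Theta(X)=(0,\theta]$.*

PROOF: Choose $G_\theta=\sum_{m\ge1}a_mw^m$ with
$$|\pi|\,e^{-m^\theta}\le|a_m|R^m\le e^{-m^\theta}.\tag{4}$$
Take $X=X_g$, where $g_2=1+G_\theta$ and $g_j=1$ for $j>2$.

The function $m\mapsto m^\theta$ is subadditive. So the coefficients of every power of $g_2$, positive or negative, satisfy the upper bound in (4). Over $P_1$, a Laurent monomial in $(w,y)$ is a power of $g_2$ times a Laurent monomial in $(w,\tilde y)$. By (3), all Laurent polynomials therefore have class $\theta$ on every fibre. Hence $(0,\theta]\subset\Theta(X)$.

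Conversely, let $\theta'\in\Theta(X)$. Choose $f\in A_P(0)$ of class $\theta'$ on $Y_v$, with $|f-y_2|<|y_2|$ in the norm of $Y_v$. Expand $f$ in the variables $y$, and let $b(w)$ be the coefficient of the monomial $y_2$.

The series $b$ converges for all $\log|w|\in u_1(P)$, so it is overconvergent on the circle $|w|=R$. On that circle $|b-1|<1$. Thus $b$ is a unit of the dagger algebra of the circle.

In the coordinates $(w,\tilde y)$, the coefficient of $\tilde y_2$ in $f$ is $bg_2$. By (3) it has class $\theta'$ on the circle. Hence so does $g_2$. The lower bound in (4) now gives $\theta'\le\theta$. ∎

## 4. Cohomology

**4.1** Let $P$ be any polyhedron, covered by a finite set $\mathcal S$ of cells with union $P$. Let $N$ be the nerve of $\mathcal S$. For a simplex $I$ of $N$, let $\sigma_I$ be the corresponding intersection and put $h_I=h_{\sigma_I}$.

Consider the alternating Čech complex $C^q(\varepsilon)=\bigoplus_{\dim I=q}A_{\sigma_I}(\varepsilon)$. At $\varepsilon=0$ it computes $H^*(Y_P,\mathcal O)$ and defines its topology. The union over $\varepsilon>0$ computes $H^*(X_P,\mathcal O)$, by [GK1], 3.1.

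The coefficients of $z^\nu$ form the cochain complex $C^\bullet(N,k)$, with norm
$$e^{\varepsilon|\nu|}\max_I|c_I|e^{h_I(\nu)} .$$
For fixed $\nu$ and $t\in\mathbb R$, let $N_t$ be the subcomplex of simplices with $h_I(\nu)\ge t$. It is the nerve of a covering of $P\cap\{\langle\nu,\cdot\rangle\ge t\}$ by compact convex sets. So it computes the cohomology of that set, compatibly with restriction from $P$.

**Theorem 4.2.** *For $q\ge0$ the following are equivalent:*

*(i) $H^q(P,k)\to H^q(P\cap H,k)$ is surjective for every closed half-space $H$.*

*(ii) $H^{q+1}(Y_P,\mathcal O)$ is Hausdorff.*

*(iii) $H^{q+1}(X_P,\mathcal O)\to H^{q+1}(Y_P,\mathcal O)$ is injective.*

For $q=0$, condition (i) is the two-piece property. Its validity for all $q$ is Kuiper's tightness over $k$; see [Kü].

PROOF: Assume (i) and fix $\nu$. Let $M_t^\bullet$ be the complex of cochains vanishing on $N_t$. If $b\in C^q(N,k)$ and $\delta b\in M_t^{q+1}$, then $b|_{N_t}$ is a cocycle. By (i) it extends to a cocycle on $N$. Hence $\delta b\in\delta M_t^q$.

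Choose a basis of $C^{q+1}(N,k)$ adapted both to the filtration $(M_t)$ and to ${\rm im}\,\delta$. Lift the basis vectors in ${\rm im}\,\delta$ within their filtration steps, and send the others to zero. This gives $s_\nu:C^{q+1}(N,k)\to C^q(N,k)$ with
$$\delta s_\nu\delta=\delta,\qquad s_\nu M_t^{q+1}\subset M_t^q\quad\text{for all }t .$$
Only finitely many filtrations occur as $\nu$ varies, so we may choose the $s_\nu$ from a finite set of matrices. Together they define a map $s:C^{q+1}(\varepsilon)\to C^q(\varepsilon)$, bounded for every $\varepsilon\ge0$. At each $\varepsilon$ the coboundaries are exactly the kernel of $1-\delta s$. This proves (ii) and (iii).

Now suppose that (i) fails for a half-space. Lowering its level slightly and then perturbing its normal does not change the corresponding subcomplex of $N$. So we may assume that this subcomplex is $N_t$ for some $\nu\in\mathbb Z^n\setminus\{0\}$. Choose $b\in C^q(N,k)$ such that $b|_{N_t}$ is a cocycle which does not extend to a cocycle on $N$.

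Define the height of a non-zero cochain as the maximum of $h_I(\nu)$ on its support. Subtract a cocycle from $b$ to make its height $\beta$ minimal. Then $\beta\ge t$, while $c=\delta b$ has height $\gamma<t$.

By minimality, $b|_{N_\beta}$ is not the restriction of a cocycle. So there is a linear form on $C^q(N_\beta,k)$ which kills restrictions of cocycles and takes the value $1$ on $b$. Consequently there is $\kappa>0$ such that, for $a\in k$,
$$\delta b'=ac\quad\Longrightarrow\quad\max_{I\in N_\beta}|b'_I|\ge\kappa|a| .\tag{5}$$

For a sequence $0<\eta_m\le1$, choose $a_m\in k$ with $|\pi|\eta_m\le|a_m|e^{m\beta}\le\eta_m$, and put
$$c_\eta=\sum_{m\ge1}a_mz^{m\nu}c .$$
Since $\gamma<\beta$, this is a cocycle in $C^{q+1}(\varepsilon)$ for small $\varepsilon>0$. It is a limit of coboundaries.

For $\eta_m=1$, (5) shows that it has no primitive in $C^q(0)$. So (ii) fails. For $\eta_m=1/m$, it has the primitive $\sum a_mz^{m\nu}b$ in $C^q(0)$, but by (5) it has none in $C^q(\varepsilon)$ for any $\varepsilon>0$. So (iii) fails. ∎

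**4.3** Assume from now on that ${\rm char}\,k=0$. For a cell $\sigma$, the ring $H^*_{dR}(X_\sigma)$ is the exterior algebra on the classes ${\rm dlog}\,z_j$. This follows by termwise integration, because the integer denominators introduce only polynomial growth.

For a closed one-form on $Y_P$, written in the basis ${\rm dlog}\,z_j$, let ${\rm res}\in k^n$ be the vector of constant terms of its coefficients. We return to the situation and coordinates of 3.1.

**Theorem 4.4.** *The residue induces an isomorphism*
$$F^1H^1_{dR}(X_g)\ \cong\ L_g:=\Big\{a\in k^n\ \Big|\ \sum_{j\ge2}a_j\log g_j\ \text{ has radius of convergence }>R\Big\}.$$
*Every linear subspace of $k^n$ containing $(1,0,\dots,0)$ is of the form $L_g$.*

PROOF: Let $\omega$ be a closed global one-form on $X_g$ with residue $a$. Let $\omega_0$ be its part of degree zero in each of the variables $y_j$. This is also its part of degree zero in the $\tilde y_j$. Since $\omega_0$ is closed,
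$$\begin{aligned}\omega_0&=b(w)\,{\rm dlog}\,w+\sum_{j\ge2}a_j\,{\rm dlog}\,y_j\\ &=b(w)\,{\rm dlog}\,w+d\Big(\sum_{j\ge2}a_j\log g_j\Big)+\sum_{j\ge2}a_j\,{\rm dlog}\,\tilde y_j .\end{aligned}\tag{6}$$
The last expression is overconvergent on $Y_v$. So is $b$, because $r$ is interior to $u_1(P)$. Differentiation preserves the radius of convergence of a power series, so $a\in L_g$. Conversely, if $a\in L_g$, then (6) shows that $\sum_ja_j\,{\rm dlog}\,z_j$ is a global form on $X_g$.

The class of $\omega$ in $H^1_{dR}(X_g)$ vanishes exactly when $\omega=df$ for a global function $f$ on $X_g$. This forces $a=0$.

Suppose conversely that $a=0$. By (6) the residue is also zero in the coordinates $(w,\tilde y)$. By 4.3, $\omega$ has a primitive in $\mathcal O_{X_g}(Y_\sigma)$ for every cell $\sigma$ contained in $P_1$ or $P_2$. Normalize these primitives to have constant term zero in their expansions in $z$. They then agree on overlaps. This proves the first assertion.

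For the second, write the given subspace as
$$\Big\{a\ \Big|\ \sum_{j\ge2}c_{ij}a_j=0,\ \ i=1,\dots,l\Big\}.$$
Choose distinct $\theta_1,\dots,\theta_l\in(0,1)$. By (4), no non-trivial linear combination of the $G_{\theta_i}$ has radius of convergence $>R$. Scale the $c_{ij}$ to be sufficiently small, and take $g_j=\exp\big(\sum_ic_{ij}G_{\theta_i}\big)$. ∎

This completes the proof of Theorem 1.3.

## 5. Comparison with $p$-adic Hodge theory

**5.1** Let $C=\mathbb C_p$, and let $X$ be a smooth separated quasi-compact dagger space over $C$. By *$C_{\rm st}$ in degree $r$* we mean the assertion, conjectured in [CN1], §1.2, that the square
$$\begin{array}{ccc}H^r_{\text{proét}}(X,\mathbb Q_p(r))&\longrightarrow&(H^r_{HK}(X)\otimes B^+_{\rm st})^{N=0,\varphi=p^r}\\ \downarrow&&\downarrow\\ H^r\big(F^rR\Gamma_{dR}(X/B^+_{dR})\big)&\longrightarrow&H^r_{dR}(X/B^+_{dR})\end{array}$$
is bicartesian. Reducing modulo the maximal ideal of $B^+_{dR}$, this assertion implies the surjectivity of
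$$(H^r_{HK}(X)\otimes B^+_{\rm st})^{N=0,\varphi=p^r}\longrightarrow H^r_{dR}(X)/F^rH^r_{dR}(X).\tag{7}$$
By [CN1], §1.3, the square is bicartesian if and only if the vector bundles on the Fargues–Fontaine curve attached to the filtered $(\varphi,N)$-modules in degrees $r-1$ and $r$ have non-negative slopes.

**Theorem 5.2.** *The rigid surface*
$$Y=\{1\le|x|\le|p|^{-1},\ |y|=1\}\ \cup\ \{|x|=1,\ 1\le|y|\le|p|^{-1}\}$$
*over $C$ has a dagger structure satisfying $C_{\rm st}$ in degree one, and a dagger structure violating it.*

PROOF: Let $X$ be any dagger structure on $Y$, and put $T=\{|x|=|y|=1\}$. By 1.6, 1.4 and 4.3, restriction from either piece of $X$ to $X|_T\cong T^\dagger$ is an isomorphism on de Rham cohomology. By Mayer–Vietoris, so is restriction from $X$.

The Hyodo–Kato isomorphism then gives $H^1_{HK}(X)\cong H^1_{HK}(T^\dagger)$. Here $N=0$, and $\varphi$ multiplies the two logarithmic basis classes by $p$. So for $r=1$ the source of (7) is $\mathbb Q_p^2$.

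For the standard structure both classes lie in $F^1$. The bundles in degrees zero and one therefore have slope zero, and $C_{\rm st}$ holds in degree one.

The polyhedron of $Y$ lacks the two-piece property. By 4.4 there is a structure with $\dim F^1H^1_{dR}=1$. For it the target of (7) is $C$, so (7) is not surjective. ∎

**5.3** It is suggested in [CN2], §4, that the conjecture should become accessible if a model of $X$ can be compactified with complement of positive codimension in the special fibre. The following example shows that this is not enough, even for the natural dagger structure on a tube.

Take a smooth plane cubic over a finite field of characteristic $p$, with ten distinct rational points. Lift the points to the Witt vectors so that the lifts lie on no cubic in characteristic zero. This is possible because the relevant $10\times10$ determinant is a non-zero polynomial.

Let $S$ be the blow-up of the plane in the lifted points, and $S_0$ its special fibre. Let $Z\subset S_0$ be the strict transform of the cubic, and put $U=S_0\setminus Z$. The tube of $U$ in the generic fibre of $S$ is a dagger space $X$ which computes $H^*_{\rm rig}(U)$ ([GK1], 5.1).

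**Proposition 5.4.** *The dagger space $X_C$ violates $C_{\rm st}$ in degree two.*

PROOF: The divisor $Z$ is anticanonical and $Z^2=-1$. Hence
$$H^0\big(Z,\mathcal O(iZ)|_Z\big)=0\qquad(i\ge1).\tag{8}$$
It follows that $\mathcal O(U)$ consists of constants and that $\Omega_U^2$ is trivial.

Let $\hat U$ be the open part of the $p$-adic completion of $S$ with underlying set $U$. Suppose it carries a non-zero two-form $\omega$, which we may take not divisible by $p$. Then $\omega$ vanishes nowhere modulo $p$. So $\omega^{-1}$ is a section over $\hat U$ of the anticanonical bundle $\mathcal L$.

Modulo $p^m$, the sheaf of polar parts of $\mathcal L$ along $Z$ is a union of successive extensions of the sheaves $\mathcal O(iZ)|_Z$ with $i\ge2$. By (8) it has no non-zero global section. Thus $\omega^{-1}$ extends uniquely to $S$ modulo every $p^m$. By the theorem on formal functions it gives a non-zero element of $H^0(S,\mathcal L)$, that is, a cubic through the ten lifted points. This is a contradiction.

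So $X'$ has no non-zero two-form, and this remains true after complete extension of scalars. Hence $F^2H^2_{dR}(X_C)=0$.

Since $X$ has good reduction, its Hyodo–Kato cohomology is given by $H^*_{\rm rig}(U)$, with $N=0$. As $H^3_{\rm rig}(S_0)=0$, the Gysin sequence gives a Frobenius-equivariant surjection
$$H^2_{\rm rig}(U)\to H^1_{\rm rig}(Z)(-1).$$
If (7) were surjective for $r=2$, then so would be
$$\big(H^1_{\rm rig}(Z)\otimes B^+_{\rm cris}\big)^{\varphi=p}\longrightarrow H^1_{\rm rig}(Z)\otimes C\cong C^2 .$$
The two slopes $\lambda_1,\lambda_2$ of the genus one curve $Z$ lie in $[0,1]$ and have sum $1$. So the source is a Banach–Colmez space of dimension $(1-\lambda_1)+(1-\lambda_2)=1$. By additivity of dimension ([Co]) it cannot map onto $C^2$. ∎

## References

[Ba] T. Banchoff, *The two-piece property and tight $n$-manifolds-with-boundary in $E^n$*, Trans. Amer. Math. Soc. 161 (1971).

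[BGR] S. Bosch, U. Güntzer, R. Remmert, *Non-Archimedean Analysis*, Springer, 1984.

[Ch] D. Chakrabarti, *Some non-pseudoconvex domains with explicitly computable non-Hausdorff Dolbeault cohomology*, arXiv:1501.04130.

[Co] P. Colmez, *Espaces de Banach de dimension finie*, J. Inst. Math. Jussieu 1 (2002).

[CN1] P. Colmez, W. Nizioł, *On the cohomology of $p$-adic analytic spaces, II: The $C_{\rm st}$-conjecture*, arXiv:2108.12785.

[CN2] P. Colmez, W. Nizioł, *Hodge theory of $p$-adic analytic varieties: a survey*, arXiv:2601.16557.

[CNS] P. Colmez, W. Nizioł, X. Shao, *Period maps and the $C_{\rm st}$ conjecture*, arXiv:2611.27054.

[EKL] M. Einsiedler, M. Kapranov, D. Lind, *Non-archimedean amoebas and tropical varieties*, J. reine angew. Math. 601 (2006).

[GK1] E. Grosse-Klönne, *Rigid analytic spaces with overconvergent structure sheaf*, J. reine angew. Math. 519 (2000); arXiv:1408.3329.

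[GK2] E. Grosse-Klönne, *De Rham cohomology of rigid spaces*, Math. Z. 247 (2004).

[Kü] W. Kühnel, *Tight Polyhedral Submanifolds and Tight Triangulations*, Lecture Notes in Math. 1612, Springer, 1995.

[Lü] W. Lütkebohmert, *Formal-algebraic and rigid-analytic geometry*, Math. Ann. 286 (1990).

[Te] M. Temkin, *On local properties of non-Archimedean analytic spaces*, Math. Ann. 318 (2000).

[Ve] A. Vezzani, *The Monsky–Washnitzer and the overconvergent realizations*, arXiv:1509.01718.
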